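\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\pae}{\partial^{\rm e}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Equality cases in Steiner's perimeter inequality]{Equality cases in Steiner's perimeter inequality\\ via difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cagnetti, Colombo, De Philippis and Maggi that characterizes the equality cases in Steiner's perimeter inequality through barycenter functions, and of the regularity theorem on which its statement rests. The proof applies the formula for the length of the symmetric difference of two segments to difference quotients. It needs no formula for the perimeter of a set lying between two graphs.
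\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Steiner's symmetrization does not increase perimeter, and to deduce the symmetry of minimizers from this fact one has to know when perimeter is preserved. De Giorgi \cite{DG} showed that the vertical sections of an equality case are segments. Chleb\'{\i}k, Cianchi and Fusco \cite{CCF} found further necessary conditions, and a sufficient condition for every equality case to be a translate of the symmetral. The complete description of equality cases is due to Cagnetti, Colombo, De Philippis and Maggi \cite{CCDPM}. It is recalled below as Theorem \ref{thm main}, and it is the basis of their work on rigidity.

The proof in \cite{CCDPM} computes the perimeter. It establishes a formula for sets lying between the graphs of two $GBV$ functions, and uses it on planar slices to obtain the regularity of the barycenter. It then compares perimeters through several truncations, with a separate limiting argument above the set where the sections degenerate. Perugini extended the theorem to anisotropic perimeters along the same lines \cite{P1}, and used a localized version in his study of rigidity \cite{P3}. In \cite{P2} he obtained a more direct characterization of a different kind, in terms of the normal to the reduced boundary rather than the barycenter.

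Here we prove Theorem \ref{thm main} in its full generality by comparing the sections two at a time. Two segments with lengths $v,v'$ and midpoints $b,b'$ have a symmetric difference of length
\begin{equation}\label{segments}
\min\Big\{v+v',\ \max\big\{|v-v'|,\,2|b-b'|\big\}\Big\}\,.
\end{equation}
(The three values correspond to disjoint, nested, and partially overlapping segments.) A pointwise consequence of \eqref{segments}, inequality \eqref{key}, gives both the regularity of the barycenter and the bound on its derivative. The converse follows by reading \eqref{segments} along lines, where degenerate sections are handled by the triangle inequality. Jump and Cantor parts are treated together, and are separated only to match the statement. We use only textbook facts on $BV$ functions, listed in section \ref{section gmt}.

Some ingredients have a history. The expression \eqref{segments} appears in \cite[Corollary 3.3]{CCDPM} as the density of perimeter above the jump set, and the truncations of the barycenter that we use come from that paper. Recovering perimeter from translations goes back to Matheron; see \cite{Ga} for general sets, and \cite{Da} for the related nonlocal approximations. Passing through a nonlocal energy is also a familiar way to prove rearrangement inequalities \cite[Chapter 7]{LL}. Finally, our use of lines is in the spirit of Ambrosio's theory of metric space valued $BV$ maps \cite{Am}, although we need no result from it.

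\subsection{Steiner's inequality}
Let $n\ge2$, and write points of $\R^n$ as $(z,t)\in\R^{n-1}\times\R$. We denote Lebesgue measure in any dimension by $|\cdot|$, and ``a.e.'' refers to it unless another measure is named. Given $v:\R^{n-1}\to[0,\infty)$, a measurable set $E\subset\R^n$ is {\it $v$-distributed} if its sections $E_z=\{t:(z,t)\in E\}$ satisfy $|E_z|=v(z)$ for a.e. $z$. Its Steiner symmetral is then
\[
F[v]=\big\{(z,t):|t|<v(z)/2\big\}\,.
\]
We say that $E$ has {\it segments as sections} if a.e. $E_z$ is equivalent to a (possibly empty) segment. The natural assumption on $v$, which says that $F[v]$ has finite volume and perimeter, is
\begin{equation}\label{hyp}
v\in BV(\R^{n-1};[0,\infty))\,,\qquad |\{v>0\}|<\infty\,.
\end{equation}
The equality cases are the elements of $\M(v)=\{E: E\text{ is $v$-distributed, }P(E)=P(F[v])\}$. The following classical theorem will be recovered in the course of the proof.

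\begin{theoremletter}[\cite{DG}]\label{thm dg}
If $v$ satisfies \eqref{hyp} and $E$ is $v$-distributed, then $P(E)\ge P(F[v])$. Every $E\in\M(v)$ has segments as sections.
\end{theoremletter}

\subsection{Equality cases and barycenter functions}
If $E$ has segments as sections, its {\it barycenter function} $b_E(z)$ is the midpoint of $E_z$ when $v(z)>0$, and is zero otherwise. We set
\[
b_\de=1_{\{v>\de\}}\,b_E\,,\qquad \tau_M(s)=\max\{-M,\min\{M,s\}\}\,,
\]
and let $I$ be the set of those $\de>0$ such that $\{v>\de\}$ has finite perimeter. If $v\in BV(\R^{n-1})$, then $I$ has full measure in $(0,\infty)$. The remaining notation is recalled in section \ref{section gmt}. The first theorem gives a meaning to the second one. (They are Theorems 1.1 and 1.2 in the 2013 preprint of \cite{CCDPM}.)

\begin{theorem}[{\cite[Theorem 1.7]{CCDPM}}]\label{thm reg}
Let $v\in BV(\R^{n-1};[0,\infty))$, and let $E$ be a $v$-distributed set of finite perimeter with segments as sections. Then $\tau_Mb_\de\in BV(\R^{n-1})$ for all $\de\in I$ and $M>0$; in particular $b_\de\in GBV(\R^{n-1})$. The function $b_E$ is approximately differentiable a.e., and the measures $|D^c\tau_Mb_\de|$ increase to a Borel measure $|D^cb_E|^+$ as $M\uparrow\infty$ and $\de\downarrow0$ in $I$. For all Borel sets $G\subset\{v^\wedge>0\}$,
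\begin{equation}\label{coarea}
\int_\R\Hs^{n-2}(G\cap\pae\{b_E>t\})\,dt=\int_G|\nabla b_E|\,dz+\int_{G\cap S_{b_E}}[b_E]\,d\Hs^{n-2}+|D^cb_E|^+(G)\,.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{CCDPM}}]\label{thm main}
Let $v$ satisfy \eqref{hyp}. A $v$-distributed set $E$ of finite perimeter belongs to $\M(v)$ if and only if
\begin{gather}
\text{$E$ has segments as sections}\,,\label{c0}\\
\nabla b_E=0\qquad\text{a.e. on $\R^{n-1}$}\,,\label{c1}\\
2[b_E]\le[v]\qquad\text{$\Hs^{n-2}$-a.e. on $\{v^\wedge>0\}$}\,,\label{c2}
\end{gather}
and there is a Borel function $f:\R^{n-1}\to[-1/2,1/2]$ such that, for a.e. $\de>0$ and $M>0$,
\begin{equation}\label{c3}
D^c(\tau_Mb_\de)=f\,D^cv\llcorner\Big(\{v>\de\}^{(1)}\cap\{|b_E|<M\}^{(1)}\Big)\,.
\end{equation}
In this case $2|D^cb_E|^+\le|D^cv|$, and, if $D^cv$ is concentrated on a Borel set $K$, then for all Borel sets $G\subset\{v^\wedge>0\}$,
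\begin{equation}\label{coarea opt}
\int_\R\Hs^{n-2}(G\cap\pae\{b_E>t\})\,dt=\int_{G\cap S_{b_E}\cap S_v}[b_E]\,d\Hs^{n-2}+|D^cb_E|^+(G\cap K)\,.
\end{equation}
\end{theorem}

\begin{remark}
We obtain \eqref{c3} for all $\de\in I$ and $M>0$. For the converse we need it only along one sequence $(\de_k,M_k)\to(0,\infty)$. If the corresponding truncations are known to be in $BV$, then the finiteness of $P(E)$ is a conclusion and need not be assumed.
\end{remark}

\subsection{Rigidity}
{\it Rigidity} holds for $v$ if every $E\in\M(v)$ is equivalent to a vertical translate of $F[v]$, that is, if $b_E$ is always a.e. constant on $\{v>0\}$. Following \cite{CCDPM}, a Borel set $K\subset\R^{n-1}$ {\it essentially disconnects} a Borel set $G$ if $G$ can be split into two Borel sets $G_+$, $G_-$ of positive measure with
\[
\Hs^{n-2}\Big(\big(G^{(1)}\cap\pae G_+\cap\pae G_-\big)\setminus K\Big)=0\,.
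\]

\begin{theorem}\label{thm rigidity}
Let $v$ satisfy \eqref{hyp}, and let $D^cv$ be concentrated on a Borel set $K$.
\begin{enumerate}
\item[(i)] Rigidity holds if $\{v^\wedge=0\}\cup S_v\cup K$ does not essentially disconnect $\{v>0\}$.
\item[(ii)] Rigidity fails if $\{v^\wedge=0\}\cup\{[v]>\e\}$ essentially disconnects $\{v>0\}$ for some $\e>0$.
\end{enumerate}
Hence, when the singular part of $Dv$ vanishes on $\{v^\wedge>0\}$, rigidity holds if and only if $\{v^\wedge=0\}$ does not essentially disconnect $\{v>0\}$.
\end{theorem}

\begin{remark}
Part (i) and the last assertion are in \cite{CCDPM}, where (ii) is proved under additional assumptions on $v$. That paper also deduces from Theorem \ref{thm main} characterizations of rigidity for polyhedra, for planar sets, and for a class of $SBV$ functions. We do not repeat those deductions.
\end{remark}

\section{Notions from Geometric Measure Theory}\label{section gmt}

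\subsection{Density points and approximate limits}
For a measurable set $A\subset\R^k$, let $A^{(1)}$ and $A^{(0)}$ be its sets of points of density one and zero, and let $\pae A=\R^k\setminus(A^{(0)}\cup A^{(1)})$. For a measurable function $w:\R^k\to\R$, let
\[
w^\wedge(x)=\sup\big\{t:x\in\{w>t\}^{(1)}\big\}\,,\qquad w^\vee(x)=\inf\big\{t:x\in\{w<t\}^{(1)}\big\}\,.
\]
We set $S_w=\{w^\wedge<w^\vee\}$, with $[w]=w^\vee-w^\wedge$ on $S_w$ and $[w]=0$ elsewhere. Up to a null set of points $x$, the approximate differentiability of $w$ at $x$ means that, as $s\to0^+$,
\[
\frac{w(x+sh)-w(x)}s\to\nabla w(x)\cdot h\qquad\text{locally in measure with respect to $h$}\,.
\]
These notions are local. If $w=w'$ a.e. on $A$, then the approximate limits of $w$ and $w'$ agree on $A^{(1)}$, and at a.e. point of $A$ where $\nabla w$ exists we have $\nabla w'=\nabla w$. We recall that Fatou's lemma and the dominated convergence theorem hold for convergence in measure.

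\subsection{Functions of bounded variation}
Our reference is \cite{AFP}. Let $w\in BV(\R^k)$, and write $D_\xi w=\xi\cdot Dw$ for $\xi\in\R^k$.

\medskip
\noindent{\it Difference quotients.} For every bounded continuous function $\varphi$,
\begin{equation}\label{dq}
\|w(\cdot+\xi)-w\|_{L^1}\le|D_\xi w|(\R^k)\,,\qquad
\lim_{s\to0^+}\int\varphi\,\frac{|w(x+s\xi)-w(x)|}s\,dx=\int\varphi\,d|D_\xi w|\,.
\end{equation}
Indeed, the difference quotient is an average of translates of $D_\xi w$. Thus it converges weakly-star to $D_\xi w$ and has no larger mass, and the limit follows from lower semicontinuity on open sets \cite[Proposition 1.80]{AFP}. Conversely, an $L^1$ function with $\|w(\cdot+\xi)-w\|_{L^1}\le C|\xi|$ for all $\xi$ is in $BV$.

Let $\gamma$ be the multiple of Lebesgue measure on the unit ball of $\R^n$ such that $\int|a\cdot\xi|\,d\gamma(\xi)=|a|$ for all $a\in\R^n$. Since $2\max\{|x|,|y|\}=|x+y|+|x-y|$, we have
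\begin{equation}\label{max}
\int\max\{|a\cdot\xi|,|a'\cdot\xi|\}\,d\gamma(\xi)=\frac{|a+a'|+|a-a'|}2\,.
\end{equation}
If $E\subset\R^n$ has finite volume and perimeter, then Fubini's theorem and \eqref{dq} give
\begin{equation}\label{cauchy}
P(E)=\int|D_\xi1_E|(\R^n)\,d\gamma(\xi)=\lim_{s\to0^+}\frac1s\int\|1_E(\cdot+s\xi)-1_E\|_{L^1}\,d\gamma(\xi)\,.
\end{equation}

\noindent{\it Restriction to lines} \cite[sections 3.2 and 3.11]{AFP}. If $|e|=1$, then $w_y(t)=w(y+te)$ is in $BV(\R)$ for a.e. $y\in e^\perp$, and for all Borel sets $B$,
\begin{equation}\label{slice}
|D_ew|(B)=\int_{e^\perp}|Dw_y|(\{t:y+te\in B\})\,dy\,.
\end{equation}
If $u\in BV(\R)$, then
\begin{equation}\label{oned}
|u(t)-u(t')|\le|Du|((t,t'))\qquad\text{for all $t<t'$ outside a null set}\,.
\end{equation}
A subset of $\R$ with finite measure and finite perimeter $N$ is equivalent to a union of $N/2$ segments with disjoint closures.

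\medskip
\noindent{\it Structure of the derivative} \cite[Theorems 3.40, 3.78, 3.83, Proposition 3.92]{AFP}. The function $w$ is approximately differentiable a.e., the coarea formula $|Dw|(B)=\int_\R\Hs^{k-1}(B\cap\pae\{w>t\})\,dt$ holds, and
\[
Dw=\nabla w\,dx+[w]\,\nu_w\,\Hs^{k-1}\llcorner S_w+D^cw\,.
\]
Here $\nu_w$ is a unit normal to the countably rectifiable set $S_w$, so that $\nu_w=\pm\nu_{w'}$ $\Hs^{k-1}$-a.e. on $S_w\cap S_{w'}$ for any other $w'\in BV(\R^k)$. The Cantor part $D^cw$ is singular. It vanishes on sets that are $\sigma$-finite for $\Hs^{k-1}$, and on $\{w^\wedge=w^\vee=c\}$ for each $c\in\R$. In particular, $D^cw=D^cw'$ on $A^{(1)}$ whenever $w=w'$ a.e. on $A$.

If $A$ has finite perimeter, then $\Hs^{k-1}(\pae A)<\infty$ and $D1_A$ is concentrated on $\pae A$. If moreover $|w|\le M\,1_A$, then by \cite[Theorem 3.84]{AFP},
\begin{equation}\label{product}
Dw=Dw\llcorner A^{(1)}+w^*\,D1_A\,,\qquad|w^*|\le M\,,
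\end{equation}
where $w^*$ is the inner trace of $w$.

\medskip
\noindent{\it Comparison of measures.} For finite $\R^k$-valued measures, we write $\mu\prec\nu$ if $\mu=f\nu$ for some Borel function $f$ with $|f|\le1/2$. Then
\begin{equation}\label{prec}
\mu\prec\nu\qquad\text{if and only if}\qquad2|e\cdot\mu|\le|e\cdot\nu|\quad\text{for all unit vectors $e$}\,.
\end{equation}
To prove the ``if'' part, let $p$ and $q$ be the densities of $\mu$ and $\nu$ with respect to $|\mu|+|\nu|$. At almost every point, $2|e\cdot p|\le|e\cdot q|$ for a countable dense set of directions, hence for all directions. Thus $p$ is orthogonal to $q^\perp$, and $p=fq$ with $|f|\le1/2$.

\section{Characterization of equality cases and barycenter functions}

Throughout this section $v\in BV(\R^{n-1};[0,\infty))$, and $E$ is $v$-distributed. We take $v$ and $E$ to be Borel, with $|E_z|=v(z)$ for all $z$. If $E$ has segments as sections, we write $b=b_E$ and take $E=\{(z,t):|t-b(z)|<v(z)/2\}$. The proof revolves around the quantity
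\[
\rho(z,z')=|E_z\Delta E_{z'}|-|v(z)-v(z')|\ge0\,,
\]
which vanishes exactly when the two sections are nested up to null sets. If $E$ has finite perimeter, then \eqref{dq} gives $\int\rho(z,z+h)\,dz\le|h|\,P(E)$ for $h\in\R^{n-1}$, and
\begin{equation}\label{R}
R(h):=\lim_{s\to0^+}\frac1s\int\rho(z,z+sh)\,dz=|D_{(h,0)}1_E|(\R^n)-|D_hv|(\R^{n-1})\,.
\end{equation}
The function $R$ is non-negative, continuous, and one-homogeneous.

\subsection{The barycenter function}\label{section bar}
Let $E$ have segments as sections. Given $\de\in I$ and $M>0$, we set
\[
A=\{v>\de\}\,,\qquad\beta=\tau_Mb_\de=1_A\,\tau_Mb\,,\qquad\Sg=A\cap\{|b|<M\}\,.
\]
We call $(\de_k,M_k)$ an {\it exhausting sequence} if $\de_k\in I$, $\de_k\downarrow0$ and $M_k\uparrow\infty$, and we write $A_k$, $\beta_k$, $\Sg_k$ for the corresponding objects. Then $\Sg_k$ increases to $\{v>0\}$, and $A_k^{(1)}$ increases to $\{v^\wedge>0\}$.

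With $C=1+2M/\de$, we claim that for all $z,z'\in\R^{n-1}$,
\begin{equation}\label{key}
2|\beta(z)-\beta(z')|\le|v(z)-v(z')|+C\rho(z,z')+2M\,|1_A(z)-1_A(z')|\,.
\end{equation}
This is clear unless both points lie in $A$. If they do, \eqref{segments} gives
\[
\rho(z,z')\ge\min\Big\{2\de\,,\ 2|b(z)-b(z')|-|v(z)-v(z')|\Big\}\,.
\]
If the minimum is $2\de$, then $C\rho\ge4M$ and \eqref{key} holds. Otherwise \eqref{key} holds because $\tau_M$ is $1$-Lipschitz.

\begin{proof}[Proof of Theorem \ref{thm reg}]
{\it Step one:} Since $|A|<\infty$, we have $\beta\in L^1$. Integrating \eqref{key} with $z'=z+h$, we find
\[
2\|\beta(\cdot+h)-\beta\|_{L^1}\le|h|\,\Big(|Dv|(\R^{n-1})+C\,P(E)+2M\,P(A)\Big)\,,
\]
so that $\beta\in BV(\R^{n-1})$. As $b=\beta_k$ on $\Sg_k$ and $b=0$ on $\{v=0\}$, the function $b$ is approximately differentiable a.e.

\step{two} The three parts of $D\beta$ satisfy
\begin{align}
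\nabla\beta&=1_\Sg\,\nabla b&&\text{a.e.}\,,\label{pa}\\
[\beta]&=\tau_M(b^\vee)-\tau_M(b^\wedge)&&\text{on $A^{(1)}$}\,,\label{pj}\\
D^c\beta&=D^c\beta_k\llcorner\Sg^{(1)}&&\text{if $\de_k\le\de$ and $M_k\ge M$}\,.\label{pc}
\end{align}
The first two identities follow from locality, since $\beta=\tau_Mb$ on $A$ and $\beta\in\{0,\pm M\}$ outside $\Sg$. For the third, $\beta=\beta_k$ on $\Sg$, so their Cantor parts agree on $\Sg^{(1)}$. A point outside $\Sg^{(1)}$ either lies in $S_\beta\cup\pae A$, or is a point where $\beta$ has approximate limit $0$ or $\pm M$. The set of all such points is $|D^c\beta|$-negligible, and \eqref{pc} follows.

By \eqref{pc}, the measures $|D^c\beta|$ are monotone in $\de$ and $M$, so they increase to a Borel measure $|D^cb|^+$. By \eqref{pj},
\begin{equation}\label{jump limit}
1_{A_k^{(1)}}\,[\beta_k]\ \uparrow\ 1_{\{v^\wedge>0\}}\,[b]\qquad\text{everywhere on $\R^{n-1}$}\,.
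\end{equation}

\step{three} If $|t|<M_k$, the sets $\{\beta_k>t\}$ and $\{b>t\}$ have the same essential boundary in $A_k^{(1)}$. The coarea formula for $\beta_k$ on $G\cap A_k^{(1)}$ therefore reads
\[
\int_{-M_k}^{M_k}\Hs^{n-2}\big(G\cap A_k^{(1)}\cap\pae\{b>t\}\big)\,dt=\int_{G\cap\Sg_k}|\nabla b|\,dz+\int_{G\cap A_k^{(1)}}[\beta_k]\,d\Hs^{n-2}+|D^c\beta_k|(G)\,,
\]
and \eqref{coarea} follows by monotone convergence.
\end{proof}

\subsection{Reduction to horizontal translations}
The next proposition contains Theorem \ref{thm dg}, and it is the only place where the convexity of the area integrand is used.

\begin{proposition}\label{prop reduction}
If $E$ has finite perimeter, then $P(E)\ge P(F[v])$. Equality holds if and only if $E$ has segments as sections, $\nabla b=0$ a.e., and $R\equiv0$.
\end{proposition}

\begin{proof}
Let $F=F[v]$, and let $N(z)$ be the perimeter of $E_z$ in $\R$. By \eqref{slice}, $N\in L^1(\R^{n-1})$. On $\{v>0\}$ we have $N\ge2$, with equality exactly when $E_z$ is equivalent to a segment. For $s>0$ and $\xi=(h,\la)\in\R^{n-1}\times\R$, set
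\[
d^E_s(z,h,\la)=\frac{|E_{z+sh}\,\Delta\,(E_z+s\la)|}s\,,\qquad q_s(z,h)=\frac{|v(z+sh)-v(z)|}s\,,
\]
and define $d^F_s$ in the same way. Then $\int d_s^E\,dz=\|1_E(\cdot+s\xi)-1_E\|_{L^1}/s$. Since $|E_z\Delta(E_z+s\la)|\le s|\la|N(z)$, replacing $\la$ by $0$ changes $d_s^E$ by at most $|\la|N(z)$. The same is true of $d_s^F$, and $d_s^F(z,h,0)=q_s$. It follows that $F$ has finite perimeter, and that
\begin{equation}\label{dom}
\Big|\,d_s^E-d_s^F-\frac{\rho(z,z+sh)}s\,\Big|\le2N(z)\qquad\text{for $|\la|\le1$}\,.
\end{equation}
All the terms $d_s^E-d_s^F$, $\rho(z,z+sh)$ and $N(z)$ vanish when $v(z)=0$. Hence, by \eqref{cauchy},
\begin{equation}\label{deficit}
P(E)-P(F)=\lim_{s\to0^+}\int_{\{v>0\}}\int\big(d_s^E-d_s^F\big)\,d\gamma\,dz\,.
\end{equation}
By \eqref{dom} and $\rho\ge0$, the integrand is at least $-2N(z)$. We may thus apply Fatou's lemma to both integrals.

\step{one} Fix $z$ such that $v(z)>0$, $N(z)<\infty$, and $\nabla v(z)$ exists. As $E_z$ is a finite union of segments, for small $s$ we have $|(E_z+s\la)\Delta(E_z-s\la)|=2s|\la|N(z)$ whenever $|\la|\le1$. By the triangle inequality, the bound $d_s^E\ge q_s$, and \eqref{segments},
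\[
\frac{d_s^E(z,h,\la)+d_s^E(z,h,-\la)}2\ge\max\{q_s,N|\la|\}\,,\qquad d_s^F(z,h,\la)\le\max\{q_s,2|\la|\}\,.
\]
The measure $\gamma$ is even in $\la$, and $q_s\to|\nabla v\cdot h|$ in measure. Thus \eqref{deficit} and \eqref{max} give
\[
P(E)-P(F)\ge\int_{\{v>0\}}\Big(\sqrt{N^2+|\nabla v|^2}-\sqrt{4+|\nabla v|^2}\Big)\,dz\ge0\,.
\]
This proves the inequality, and shows that equality forces $E$ to have segments as sections.

\step{two} Let $E$ have segments as sections. By Theorem \ref{thm reg}, both $\nabla v(z)$ and $\nabla b(z)$ exist at a.e. $z\in\{v>0\}$. At such a point $v(z)/s\to\infty$, so \eqref{segments} gives, in $\gamma$-measure,
\begin{equation}\label{limits}
d_s^E\to\max\big\{|\nabla v\cdot h|,\,2|\nabla b\cdot h-\la|\big\}\,,\qquad d_s^F\to\max\big\{|\nabla v\cdot h|,\,2|\la|\big\}\,.
\end{equation}
With $\phi(p)=\sqrt{4+|p|^2}$, we deduce from \eqref{deficit} and \eqref{max} that
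\[
P(E)-P(F)\ge\int_{\{v>0\}}\Big(\frac{\phi(\nabla v+2\nabla b)+\phi(\nabla v-2\nabla b)}2-\phi(\nabla v)\Big)\,dz\,.
\]
As $\phi$ is strictly convex, $P(E)=P(F)$ forces $\nabla b=0$ a.e. on $\{v>0\}$. On $\{v=0\}$ we have $b=0$, so $\nabla b=0$ a.e. there too.

\step{three} Let $E$ have segments as sections, with $\nabla b=0$ a.e. Then the two limits in \eqref{limits} coincide. Likewise, $\rho(z,z+sh)/s=d_s^E(z,h,0)-q_s\to0$ in measure. Hence the left-hand side of \eqref{dom} tends to zero in $\gamma$-measure for a.e. $z$. By dominated convergence and \eqref{R},
\[
P(E)-P(F)=\lim_{s\to0^+}\iint\frac{\rho(z,z+sh)}s\,dz\,d\gamma=\int R(h)\,d\gamma(h,\la)\,.
\]
The last integral vanishes if and only if $R\equiv0$.
\end{proof}

\subsection{Horizontal translations and the derivative of the barycenter}
We now express the condition $R\equiv0$ in terms of $b$, with the notation of section \ref{section bar}.

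\begin{proposition}\label{prop horizontal}
Let $v$ satisfy \eqref{hyp}, and let $E$ have segments as sections.
\begin{enumerate}
\item[(i)] If $E$ has finite perimeter and $R\equiv0$, then $D\beta\llcorner A^{(1)}\prec Dv$ for all $\de\in I$ and $M>0$.
\item[(ii)] If $\beta_k\in BV(\R^{n-1})$ and $D\beta_k\llcorner A_k^{(1)}\prec Dv$ along an exhausting sequence, then $E$ has finite perimeter and $R\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step one:} If $\beta\in BV(\R^{n-1})$, then $D\beta\llcorner A^{(1)}\prec Dv$ is equivalent to
\begin{equation}\label{star}
2|D_e\beta|\le|D_ev|+2M\,|D_e1_A|\qquad\text{for all unit vectors $e\in\R^{n-1}$}\,.
\end{equation}
Indeed, outside $A^{(1)}$ this inequality always holds, by \eqref{product}. On $A^{(1)}$ the last term vanishes, and \eqref{prec} applies.

\step{two} We prove (i). Set $z'=z+se$ in \eqref{key}, multiply by $\varphi(z)/s$ with $\varphi\ge0$ bounded and continuous, integrate, and let $s\to0^+$. The term containing $\rho$ disappears because $R(e)=0$, and \eqref{dq} gives \eqref{star}.

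\step{three} We prove (ii). Fix a unit vector $e$. We test \eqref{star} on the sets $\{y+te:y\in B\,,\,t\in J\}$, where $B\subset e^\perp$ is Borel and $J$ is an open interval with rational endpoints. By \eqref{slice}, for a.e. $y\in e^\perp$,
\begin{equation}\label{star line}
2|D(\beta_k)_y|(J)\le|Dv_y|(J)+2M_k\,|D(1_{A_k})_y|(J)
\end{equation}
for all $k$ and all such $J$, hence for all open intervals $J$. Fix such a $y$, and a null set $Z\subset\R$ outside which \eqref{oned} holds for $v_y$ and for every $(\beta_k)_y$. We claim that, if $t<t'$ are not in $Z$ and $J=(t,t')$, then
\begin{equation}\label{line}
|E_{y+te}\,\Delta\,E_{y+t'e}|\le|Dv_y|(J)\,.
\end{equation}
Let $\omega$ be the infimum of $v_y$ on $[t,t']\setminus Z$. For every $r$ in this set,
\[
v_y(t)+v_y(t')\le|v_y(t)-v_y(r)|+|v_y(r)-v_y(t')|+2v_y(r)\le|Dv_y|(J)+2v_y(r)\,,
\]
which proves \eqref{line} if $\omega=0$. If $\omega>0$, choose $k$ with $\de_k<\omega$ and $M_k>\max\{|b_y(t)|,|b_y(t')|\}$. Then $(1_{A_k})_y=1$ a.e. on $J$, and $(\beta_k)_y=b_y$ at $t$ and $t'$. Thus \eqref{star line} gives
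\[
2|b_y(t)-b_y(t')|\le|Dv_y|(J)\,.
\]
Since $|v_y(t)-v_y(t')|\le|Dv_y|(J)$ as well, \eqref{line} follows from \eqref{segments}.

We now take $t'=t+s$ in \eqref{line} and integrate in $t$ and $y$. By \eqref{slice},
\[
\int|E_z\,\Delta\,E_{z+se}|\,dz\le s\,|D_ev|(\R^{n-1})\qquad\text{for all $s>0$}\,.
\]
A vertical translation by $\la$ changes $1_E$ by at most $2|\la|\,|\{v>0\}|$ in $L^1$. Hence $E$ has finite perimeter, and $R(e)\le0$ by \eqref{R}.
\end{proof}

\subsection{Characterization of equality cases}
It remains to split the relation $D\beta\llcorner A^{(1)}\prec Dv$ into its parts. Let $\beta\in BV(\R^{n-1})$. One Borel partition of $\R^{n-1}$ into three sets separates the absolutely continuous, jump and Cantor parts of both $D\beta$ and $Dv$. Moreover, $\nu_\beta=\pm\nu_v$ $\Hs^{n-2}$-a.e. on $S_\beta\cap S_v$, and $D^c\beta$ is concentrated on $A^{(1)}$ by \eqref{product}. Therefore, when $\nabla\beta=0$ a.e., the relation $D\beta\llcorner A^{(1)}\prec Dv$ is equivalent to
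\begin{equation}\label{split}
2[\beta]\le[v]\quad\text{$\Hs^{n-2}$-a.e. on $A^{(1)}$}\,,\qquad\text{and}\qquad D^c\beta\prec D^cv\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main}]
{\it Step one:} Let $E\in\M(v)$. Proposition \ref{prop reduction} gives \eqref{c0}, \eqref{c1} and $R\equiv0$. By \eqref{pa} and Proposition \ref{prop horizontal}(i), \eqref{split} holds along any exhausting sequence. Its first half gives \eqref{c2}, by \eqref{jump limit}. Its second half gives $D^c\beta_k=f_k\,D^cv$ with $|f_k|\le1/2$.

With $\Sg_0=\emptyset$, set $f=f_k$ on $\Sg_k^{(1)}\setminus\Sg_{k-1}^{(1)}$ for $k\ge1$, and $f=0$ elsewhere. By \eqref{pc}, $D^c\beta_k=D^c\beta_j$ on $\Sg_j^{(1)}$ for $j\le k$, so that $D^c\beta_k=f\,D^cv$ on $\Sg_k^{(1)}$. Given $\de\in I$ and $M>0$, we apply \eqref{pc} with $k$ large to find $D^c\beta=f\,D^cv\llcorner\Sg^{(1)}$. This is \eqref{c3}, since $\Sg^{(1)}=\{v>\de\}^{(1)}\cap\{|b|<M\}^{(1)}$.

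\step{two} Assume \eqref{c0}--\eqref{c3}, and choose an exhausting sequence along which \eqref{c3} holds. By Theorem \ref{thm reg}, \eqref{pa} and \eqref{jump limit}, each $\beta_k$ is in $BV$, has $\nabla\beta_k=0$ a.e., and satisfies \eqref{split}. Then $R\equiv0$ by Proposition \ref{prop horizontal}(ii), and $E\in\M(v)$ by Proposition \ref{prop reduction}.

\step{three} Letting $k\to\infty$ in $2|D^c\beta_k|\le|D^cv|$, we get $2|D^cb|^+\le|D^cv|$. In particular $|D^cb|^+$ is concentrated on $K$. Inserting this fact, \eqref{c1} and \eqref{c2} into \eqref{coarea}, we obtain \eqref{coarea opt}.
\end{proof}

\section{Rigidity in Steiner's inequality}

The argument for (i) and the competitor in (ii) are those of \cite{CCDPM}. Proposition \ref{prop horizontal}(ii) removes the need to estimate the perimeter of the competitor.

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
{\it Step one:} Suppose that $E\in\M(v)$ and that $b_E$ is not a.e. constant on $\{v>0\}$. By \eqref{coarea opt} with $G=\{v^\wedge>0\}\setminus(S_v\cup K)$, we have $\Hs^{n-2}(G\cap\pae\{b_E>t\})=0$ for a.e. $t$. We can choose such a $t$ so that $G_+=\{v>0\,,b_E>t\}$ and $G_-=\{v>0\,,b_E\le t\}$ both have positive measure. Inside $\{v>0\}^{(1)}$, the essential boundaries of $G_+$ and $G_-$ agree with $\pae\{b_E>t\}$. Hence $\{v^\wedge=0\}\cup S_v\cup K$ essentially disconnects $\{v>0\}$, and (i) is proved.

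\step{two} Let $\{G_+,G_-\}$ be a splitting of $\{v>0\}$ provided by the assumption in (ii). Let $E$ be the $v$-distributed set with segments as sections and barycenter $b=(\e/2)1_{G_+}$. For $\de\in I$ and $M\ge\e$ we have $\beta=(\e/2)1_B$, where $B=G_+\cap A$. Inside $A^{(1)}$ the sets $B$, $G_+$ and $G_-$ have the same essential boundary, and $v^\wedge>0$. Thus
\[
\pae B\subset\pae A\cup\{[v]>\e\}\qquad\text{up to an $\Hs^{n-2}$-null set}\,.
\]
The right-hand side has finite $\Hs^{n-2}$-measure, and a set whose essential boundary has finite measure is of finite perimeter, by Federer's criterion \cite[4.5.11]{Fe}. So $\beta\in BV$, $D\beta$ is a pure jump, and \eqref{split} holds. As $\nabla b=0$ a.e., Propositions \ref{prop horizontal}(ii) and \ref{prop reduction} give $E\in\M(v)$. This proves (ii).

Finally, if the singular part of $Dv$ vanishes on $\{v^\wedge>0\}$, then $S_v\subset\{v^\wedge=0\}$ up to an $\Hs^{n-2}$-null set, and we may take $K=\{v^\wedge=0\}$. The last assertion then follows from (i) and (ii).
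\end{proof}

\end{document}
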